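\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{H}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Inverse problems for ergodic Jacobi and Schr\"odinger operators:\\
Prescribing the density of states and the Lyapunov exponent
\footnotetext{Mathematics Subject Classification: 47B36, 47B80, 34A55, 31A15.}
\footnotetext{Keywords: Ergodic operators; Density of states; Lyapunov exponent; Inverse problem.}}
\author{Claude}
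\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The densities of states and Lyapunov exponents of bounded ergodic Jacobi operators are characterized. The Thouless formula and the nonnegativity of the exponent turn out to be the only restrictions. The corresponding characterization is obtained for semibounded ergodic Schr\"odinger operators whose potential has a finite second moment. Thus the inverse problem that Kotani, and Carmona and Kotani, solved with stationary operators always has an ergodic solution in these classes.
\end{abstract}

\section{Introduction}

The spectral quantities that can be measured in a disordered medium are averages over long samples. The basic ones are the density of states, which counts the natural frequencies per unit length, and the Lyapunov exponent, which gives the rate of attenuation of waves. They do not determine the medium, so the inverse problem is to find out which values they can take.

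A chain of random masses and springs \cite{Dy} is described by a Jacobi operator
\begin{equation}\label{eq:J}
(J\psi)_n=b_{n-1}\psi_{n-1}+q_n\psi_n+b_n\psi_{n+1},\qquad n\in\mathbb Z,
\end{equation}
whose entries form a stationary sequence. Let $\kappa$ be its density of states and $\ell$ the mean of $\log b_0$. The Thouless formula expresses the Lyapunov exponent as
\begin{equation}\label{eq:gamma}
\gamma(z)=\int\log|z-y|\,d\kappa(y)-\ell ,
\end{equation}
so this function has to be nonnegative. The question is whether every pair $(\kappa,\ell)$ with this property comes from an \emph{ergodic} operator.

The complex function that combines $\gamma$ and $\kappa$ was introduced by Johnson and Moser \cite{JM}. Its inverse problem was studied by Kotani \cite{K85} for Schr\"odinger operators and by Carmona and Kotani \cite{CK} for Jacobi operators. Their theorems produce a stationary operator with the given \emph{averaged} data. Such an operator may be a mixture of different media, none of which has the prescribed data. Hur and Remling \cite{HR} revisited the Jacobi case and left the existence of an ergodic solution open.

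Ergodic solutions are known for special data. If $\kappa$ is an equilibrium measure and $\gamma$ vanishes on its support, the data are extremal and pass to the ergodic components (see \cite{HR}, and \cite{SY,VY} for the structure of the solutions). Other data are realized by the limit periodic operators of \cite{Po} and by Gibbs measures of the Toda lattice \cite{Sp}. To the best of our knowledge, the general case has remained open in both settings.

We show that the answer is affirmative. Every compactly supported probability measure $\kappa$ and every real $\ell$ with $\gamma\ge0$ belong to an ergodic Jacobi operator (Theorem~\ref{thm:jacobi}). We also give necessary and sufficient conditions for a function to be the Lyapunov exponent of a semibounded ergodic Schr\"odinger operator whose potential has a finite second moment (Theorem~\ref{thm:schr}). No regularity of the data is assumed, and $\gamma$ may vanish on part of the spectrum.

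One step of our proof resembles the treatment of interior perturbations by del Rio, Kudryavtsev and Silva \cite{dRKS}. There, altering one mass changes the reciprocal of a diagonal Green function in an explicit way. Cutting the chain at a site then exhibits the free parameters of the inverse problem: they decide how eigenvectors are shared between the two sides. We alter one mass of the \emph{spectral measure}. The reciprocal of the diagonal Christoffel--Darboux kernel changes by a constant, and this gives the share of the corresponding eigenvector on each side of every cut at once (Lemma~\ref{lem:mass}).

Choosing the masses at random, we obtain an estimate which says that eigenvectors decay across a finite window at least at the prescribed rate, in harmonic mean (Proposition~\ref{prop:average}). Being local, it survives weak limits and the continuum limit. On the other hand, the Green function at an interior site bounds this rate by the Lyapunov exponent of the ergodic component (Proposition~\ref{prop:long}). The strict convexity of logarithmic energy then forces almost all components to have the prescribed data.

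Some ingredients have a history. Integration over one mass is a form of spectral averaging \cite{SW}. Our random weights are modeled on those of the tridiagonal ensembles \cite{DE} at high temperature. The relation \eqref{eq:lambda} is the dispersion relation of soliton gases \cite{El}, which was treated by potential theory in \cite{KT}.

Section~\ref{sec:stat} fixes the notation. Section~\ref{sec:green} contains the deterministic results on eigenvectors. The random spectral measure is analyzed in Section~\ref{sec:direct}. The inverse problem is solved in Section~\ref{sec:inverse} for Jacobi operators and in Section~\ref{sec:schr} for Schr\"odinger operators. The Appendix collects some classical facts on subharmonic functions.

\section{Stationary Jacobi operators}\label{sec:stat}

Let $\Omega$ be the set of operators \eqref{eq:J} in $l_2(\mathbb Z)$ with $q_n\in\R$, $b_n\ge0$ and $\|J\|\le2$. The last bound is only a normalization. With the topology of entrywise convergence, $\Omega$ is compact and metrizable. The shift $S$ replaces $(q_n,b_n)$ by $(q_{n+1},b_{n+1})$. A semi-infinite Jacobi matrix, indexed by $n\ge1$, is regarded as a two-sided one with $q_n=b_n=0$ for $n\le0$.

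Denote by $J_{[i,j]}$ the compression of $J$ to the sites $i,\dots,j$, and put
\[
d_{i,j}(z):=\det(z-J_{[i,j]}),\qquad d_{i,i-1}:=1 .
\]
Define probability measures $\nu_m=\nu_m(J)$ on $[-2,2]$ by
\[
\int f\,d\nu_m:=\frac1m\sum_{n=1}^m\langle\delta_n,f(J)\delta_n\rangle .
\]
They depend continuously on $J$. For continuous $f$,
\begin{equation}\label{eq:count}
\sup_{J\in\Omega}\Big|\frac1m\tr f(J_{[1,m]})-\int f\,d\nu_m\Big|\xrightarrow[m\to\infty]{}0 .
\end{equation}
Indeed, if $f$ is a polynomial, the two sums differ only in a bounded number of terms near the ends. The general case follows by uniform approximation.

\begin{definition}
The \emph{data} of an $S$-invariant probability measure $\PP$ on $\Omega$ are
\[
\kappa_\PP:=\E\,\nu_1,\qquad \ell_\PP:=\E\log b_0\in[-\infty,\log2].
\]
\end{definition}

Note that $\E\,\nu_m=\kappa_\PP$ for all $m$. Under weak convergence of $\PP$, the measure $\kappa_\PP$ is continuous and $\ell_\PP$ is upper semicontinuous. The data of the ergodic components of $\PP$ are denoted by $(\kappa_\omega,\ell_\omega)$, and the mean over the components by $\M$. Thus $\M\kappa_\omega=\kappa_\PP$ and $\M\ell_\omega=\ell_\PP$.

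With a compactly supported probability measure $\kappa$ and $\ell\in\R$ we always associate the function $\gamma$ given by \eqref{eq:gamma}, and we carry indices along. It is subharmonic and $\Delta\gamma=2\pi\kappa$. For $x\in\R$ and $\eta>0$ put
\[
g_\eta(x):=\gamma(x+i\eta).
\]
These continuous functions decrease to $\gamma$ as $\eta\downarrow0$. If $\gamma$ and $\gamma'$ are locally bounded, then
\begin{equation}\label{eq:energy}
\int(\gamma'-\gamma)\,d(\kappa'-\kappa)=-I(\kappa'-\kappa),\qquad
I(\sigma):=\iint\log\frac1{|x-y|}\,d\sigma\,d\sigma .
\end{equation}
The energy $I(\kappa'-\kappa)$ is strictly positive unless $\kappa'=\kappa$ \cite[Lem.\,I.1.8]{ST}.

Suppose that $\PP$ is ergodic with data $(\kappa,\ell)$ and $\ell>-\infty$. By Birkhoff's theorem and \eqref{eq:count}, almost surely all $b_n$ are positive and
\begin{equation}\label{eq:birkhoff}
\nu_m\to\kappa\ \text{ weakly},\qquad
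\frac1m\log\frac{|d_{0,m+1}(z)|}{b_0\cdots b_m}\to\gamma(z),
\end{equation}
the latter locally uniformly in $\C\setminus\R$. The Thouless formula states that $\gamma$ is the Lyapunov exponent of the transfer matrices. In particular, $\gamma\ge0$ in $\C$ \cite{CK,HR}.

\section{Green functions and the sharing of eigenvectors}\label{sec:green}

Let $i\le c\le j$. By Cramer's rule, the entries $(c,c)$ and $(i,j)$ of $(z-J_{[i,j]})^{-1}$ are the two quotients in
\begin{equation}\label{eq:green}
\Big|\frac{d_{i,c-1}(z)\,d_{c+1,j}(z)}{d_{i,j}(z)}\Big|\le\frac1{|\im z|},\qquad
\Big|\frac{b_i\cdots b_{j-1}}{d_{i,j}(z)}\Big|\le\frac1{|\im z|}.
\end{equation}
The first one is the Green function at the site $c$, factored into the contributions of the two sides of the cut (cf.\ \cite[Sec.\,3]{dRKS}).

\begin{definition}\label{def:D}
Let $m,r\ge2$, $x\in\R$, and assume that $b_n>0$ for $-r<n<m+r$. Put
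\begin{equation}\label{eq:D}
D_{m,r}(J,x):=\max_\psi\frac12\log\bigg[
\Big(1+\frac{\|\psi\|^2_{(0,m]}}{\|\psi\|^2_{(-r,0]}}\Big)
\Big(1+\frac{\|\psi\|^2_{(0,m]}}{\|\psi\|^2_{(m,m+r]}}\Big)\bigg].
\end{equation}
Here $\|\psi\|_A^2=\sum_{n\in A}\psi_n^2$, and $\psi$ runs over the nonzero real sequences on $(-r,m+r]$ that satisfy $(J\psi)_n=x\psi_n$ at all sites except the first and the last. If one of these $b_n$ vanishes, put $D_{m,r}:=\infty$.
\end{definition}

A nonzero solution does not vanish at two consecutive sites. Hence $D_{m,r}$ is positive and continuous on the open set where it is finite, and $1/D_{m,r}$ is lower semicontinuous on $\Omega\times\R$.

\begin{lemma}\label{lem:det}
If $b_{-1},\dots,b_{m+1}>0$ and $0<\epsilon\le1$, then
\[
\exp D_{m,2}(J,x)\le\frac{18m}{\epsilon^3}\,\frac{|d_{0,m+1}(x+i\epsilon)|}{b_0\cdots b_m}.
\]
\end{lemma}

\begin{proof}
Given $\psi$, choose $c\in[1,m]$ at which $|\psi_c|$ is largest. The recurrence gives
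\[
b_0\cdots b_{c-1}\psi_c=d_{0,c-1}(x)\psi_0-b_{-1}d_{1,c-1}(x)\psi_{-1}.
\]
Let $z=x+i\epsilon$ and
\[
X:=\frac{3|d_{0,c-1}(z)|}{\epsilon\, b_0\cdots b_{c-1}},\qquad
Y:=\frac{3|d_{c+1,m+1}(z)|}{\epsilon\, b_c\cdots b_m}.
\]
Since $b_n\le2$, the second inequality in \eqref{eq:green} shows that $X,Y\ge1$. The zeros of $d_{i,j}$ are real, so $|d_{i,j}(x)|\le|d_{i,j}(z)|$. The first inequality gives $|d_{1,c-1}(z)|\le|d_{0,c-1}(z)|/\epsilon$. Therefore $\psi_c^2\le X^2(\psi_{-1}^2+\psi_0^2)$, and the first factor in \eqref{eq:D} is at most $1+mX^2\le2mX^2$. By symmetry, the second one is at most $2mY^2$. Finally, apply \eqref{eq:green} to the Green function of $J_{[0,m+1]}$ at $c$ to estimate $2mXY$.
\end{proof}

\begin{proposition}\label{prop:long}
Let $\PP$ be ergodic with data $(\kappa,\ell)$, $\ell>-\infty$. For continuous $F\ge0$ and $\delta>0$, almost surely
\[
\liminf_{m\to\infty}\int\frac{F}{D_{m,2}/m+\delta}\,d\nu_m\ge\int\frac F{\gamma+\delta}\,d\kappa .
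\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:det} and \eqref{eq:birkhoff}, $D_{m,2}/m\le g_\epsilon+o(1)$ uniformly on $[-2,2]$. So the lower limit is at least $\int F(g_\epsilon+\delta)^{-1}d\kappa$. Let $\epsilon\downarrow0$.
\end{proof}

Now let $\rho$ be a finite positive measure with infinite support in $[-2,2]$. Its orthonormal polynomials $p_1,p_2,\dots$, where $\deg p_n=n-1$, define a semi-infinite Jacobi matrix $J(\rho)\in\Omega$. The spectral measure of $\delta_n$ is $p_n^2\rho$. Put
\[
K_n(x)=K_n(x;\rho):=\sum_{j=1}^np_j(x)^2 .
\]
If $\rho(\{x\})=w>0$, then $\psi_j=\sqrt w\,p_j(x)$ is a normalized eigenvector of $J(\rho)$. We call
\[
\beta_n:=\sum_{j\le n}\psi_j^2
\]
its \emph{share} to the left of the cut after the site $n$.

\begin{lemma}\label{lem:mass}
Let $x\in[-2,2]$, $\rho(\{x\})=0$, $w>0$ and $K_n=K_n(x;\rho)$. The eigenvector of $\widetilde J=J(\rho+w\delta_x)$ with eigenvalue $x$ has the shares
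\begin{equation}\label{eq:share}
\beta_n=\frac{wK_n}{1+wK_n}.
\end{equation}
Moreover, for $n\ge1$ and $m,r\ge2$,
\begin{equation}\label{eq:lower}
D_{m,r}(S^n\widetilde J,x)\ge\frac12\log\frac{K_{n+m}}{K_n}>0 .
\end{equation}
\end{lemma}

\begin{proof}
The number $1/K_n(x;\rho)$ is the minimum of $\int P^2d\rho$ over the polynomials of degree less than $n$ with $P(x)=1$. This gives the classical identity
\[
\frac1{K_n(x;\rho+w\delta_x)}=\frac1{K_n(x;\rho)}+w ,
\]
which is equivalent to \eqref{eq:share}. Hence $\beta_n/(1-\beta_n)=wK_n$, and
\[
\frac{K_{n+m}}{K_n}
=\Big(1+\frac{\beta_{n+m}-\beta_n}{\beta_n}\Big)\Big(1+\frac{\beta_{n+m}-\beta_n}{1-\beta_{n+m}}\Big).
\]
If $D_{m,r}$ is finite, compare this with \eqref{eq:D} for the shifted eigenvector. The numerators agree, and the denominators in \eqref{eq:D} are not larger. The strict inequality holds because $p_{n+1}$ and $p_{n+2}$ have no common zero.
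\end{proof}

\section{Direct spectral analysis}\label{sec:direct}

In this section the data are subject to a temporary restriction.

\begin{hypothesis}
The probability measure $\kappa$ is supported in $[-2,2]$ and has a density in $L^{3/2}$. The number $\ell\in\R$ is such that $\gamma>0$ on $[-2,2]$.
\end{hypothesis}

Under H\,1 the function $\gamma$ is continuous. Define a measure $\lambda$, again with a density in $L^{3/2}$, by
\begin{equation}\label{eq:lambda}
\kappa=2\gamma\lambda .
\end{equation}
Let $\Pi$ be the Poisson process on $[-2,2]\times(0,1)$ with intensity $d\lambda(x)\,dw/w$, and put
\[
\rho:=\sum_{(x,w)\in\Pi}w\,\delta_x,\qquad J:=J(\rho).
\]
Almost surely, $\Pi$ is infinite and its points have distinct first coordinates. One has $\E\,\rho(\R)=\lambda(\R)<\infty$. The largest $w$ is below $t\in(0,1)$ with probability $t^{\lambda(\R)}$. Consequently
\begin{equation}\label{eq:logmass}
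\E\,|\log\rho(\R)|<\infty .
\end{equation}
We shall use the Mecke equation \cite[Thm.\,4.1]{LP}: for measurable $\Phi\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{(x,w)\in\Pi}\Phi(x,w,\rho)=\int\!\!\int_0^1\E\,\Phi(x,w,\rho+w\delta_x)\,\frac{dw}w\,d\lambda(x).
\end{equation}

\begin{proposition}\label{prop:average}
Assume H\,1. For $n\ge1$, $m,r\ge2$ and continuous $F\ge0$,
\[
\E\int\frac{m\,F(x)}{D_{m,r}(S^nJ,x)}\,d\nu_m(S^nJ)(x)\le\int\frac F\gamma\,d\kappa .
\]
\end{proposition}

\begin{proof}
The measure $m\,\nu_m(S^nJ)$ is carried by the atoms of $\rho$ and gives each of them the mass $\beta_{n+m}-\beta_n$. Apply \eqref{eq:mecke}. By \eqref{eq:share},
\[
\int_0^1(\beta_{n+m}-\beta_n)\frac{dw}w
\le\int_0^\infty\Big(\frac{K_{n+m}}{1+wK_{n+m}}-\frac{K_n}{1+wK_n}\Big)dw
=\log\frac{K_{n+m}}{K_n}.
\]
The lower bound \eqref{eq:lower} does not depend on $w$ and is half of this number. So the expectation is at most $2\int F\,d\lambda$.
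\end{proof}

\begin{proposition}\label{prop:mean}
Assume H\,1. As $N\to\infty$,
\[
\kappa_N:=\E\,\nu_N(J)\to\kappa\ \text{ weakly},\qquad
\ell_N:=\frac1N\,\E\sum_{j=1}^{N-1}\log b_j\to\ell .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:mecke} and \eqref{eq:share},
\begin{equation}\label{eq:kN}
d\kappa_N=\frac1N\,\E\log(1+K_N)\,d\lambda .
\end{equation}
We have $p_N=\rho(\R)^{-1/2}d_{1,N-1}/(b_1\cdots b_{N-1})$. The Christoffel--Darboux formula gives
\[
\frac{K_N(x)}{p_N(x)^2}=\Big(\frac{d_{1,N}}{d_{1,N-1}}\Big)'(x)
=1+b_{N-1}^2\sum_{i=1}^{N-1}\frac{\sigma_i}{(x-y_i)^2},
\]
where $\sum\sigma_i\delta_{y_i}$ is the spectral measure of $J_{[1,N-1]}$ at its last site. Since $\sum\sigma_i=1$ and $\log(1+t)\le Ct^{1/8}$,
\[
0\le\int\log\frac{K_N}{p_N^2}\,d\lambda\le C\sum_i\sigma_i^{1/8}\int\frac{d\lambda(x)}{|x-y_i|^{1/4}}\le CN^{7/8},
\]
by H\"older's inequality. Also $0\le\log(1+1/K_N)\le\rho(\R)$. In view of \eqref{eq:logmass},
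\begin{equation}\label{eq:logK}
\log(1+K_N)=2\log|d_{1,N-1}|-2\sum_{j=1}^{N-1}\log b_j+R_N,\qquad
\E\int|R_N|\,d\lambda=o(N).
\end{equation}

For continuous $f$, the function $U_f(y):=\int f(x)\log|x-y|\,d\lambda(x)$ is continuous. Integrating \eqref{eq:logK} against $\lambda$ and using that $\kappa_N(\R)=1$, one sees that $\ell_N$ is finite and bounded. Then \eqref{eq:kN}, \eqref{eq:logK} and \eqref{eq:count} yield
\[
\int f\,d\kappa_N=2\int U_f\,d\kappa_N-2\ell_N\int f\,d\lambda+o(1).
\]
So any limit point $(\kappa',\ell')$ of $(\kappa_N,\ell_N)$ satisfies $\kappa'=2\gamma'\lambda$. As $\gamma'$ is bounded above on $[-2,2]$, we have $\kappa'\le C\lambda$, and hence $\gamma'$ is continuous. By \eqref{eq:lambda} and \eqref{eq:energy},
\[
0\le2\int(\gamma'-\gamma)^2d\lambda=-I(\kappa'-\kappa)\le0 .
\]
Thus $\kappa'=\kappa$ and $\gamma'=\gamma$ $\lambda$-almost everywhere, whence $\ell'=\ell$.
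\end{proof}

For a continuous compactly supported $f\ge0$ and $\eta,\delta>0$, put
\begin{equation}\label{eq:Q}
Q_\gamma(f,\eta,\delta):=\int f\gamma\,d\kappa+\frac2\delta\int f\,g_\eta\,(g_\eta-\gamma)\,d\kappa .
\end{equation}
This makes sense for any subharmonic $\gamma\ge0$ whose Riesz measure $\kappa=\Delta\gamma/2\pi$ is carried by $\R$. Let $\gamma_j$ and $\gamma$ be such functions. We write $\gamma_j\Rightarrow\gamma$ if
\[
\gamma_j\to\gamma\ \text{ in }L^1_{\rm loc}(\C)\quad\text{and}\quad\gamma_j\kappa_j\to\gamma\kappa\ \text{ vaguely}.
\]
The first condition implies locally uniform convergence off $\R$ and vague convergence of $\kappa_j$ to $\kappa$. Hence $\gamma_j\Rightarrow\gamma$ implies $Q_{\gamma_j}\to Q_\gamma$ for fixed $f,\eta,\delta$. Also, by Proposition~\ref{prop:sub}\,i),
\begin{equation}\label{eq:Qlim}
Q_\gamma(f,\eta,\delta)\xrightarrow[\eta\downarrow0]{}\int f\gamma\,d\kappa .
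\end{equation}

\begin{theorem}\label{thm:direct}
Assume H\,1. There is an $S$-invariant probability measure $\PP$ on $\Omega$ with $\kappa_\PP=\kappa$ and $\ell_\PP\ge\ell$ such that, for all $m,r\ge2$ and all $f,\eta,\delta$ as above,
\begin{equation}\label{eq:key}
\E\int\frac{f\,g_\eta^2}{D_{m,r}/m+\delta}\,d\nu_m\le Q_\gamma(f,\eta,\delta).
\end{equation}
\end{theorem}

\begin{proof}
Average the laws of $SJ,\dots,S^NJ$, and let $\PP$ be a weak limit point as $N\to\infty$. It is invariant, and Proposition~\ref{prop:mean} gives $\kappa_\PP=\kappa$ and $\ell_\PP\ge\ell$. The integral in Proposition~\ref{prop:average} is a nonnegative lower semicontinuous function on $\Omega$, so the bound obtained there holds for $\PP$. Use it with $F=f\gamma^2$, together with $\E\,\nu_m=\kappa$ and
\[
\frac{g_\eta^2}{D_{m,r}/m+\delta}\le\frac{m\gamma^2}{D_{m,r}}+\frac{2g_\eta(g_\eta-\gamma)}\delta .\qedhere
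\]
\end{proof}

\section{Inverse spectral analysis for Jacobi operators}\label{sec:inverse}

\begin{theorem}\label{thm:jacobi}
Let $\kappa$ be a compactly supported probability measure on $\R$ and let $\ell\in\R$. There is a bounded ergodic Jacobi operator with $b_n>0$, density of states $\kappa$ and $\E\log b_0=\ell$ if and only if
\begin{equation}\label{eq:cond}
\int\log|x-y|\,d\kappa(y)\ge\ell\qquad\text{for all }x\in\R .
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from the Thouless formula. Assume \eqref{eq:cond}. Multiplying an operator by $t>0$ dilates $\kappa$ and adds $\log t$ to $\ell$, so we may suppose that $\kappa$ is supported in $[-1,1]$.

For $0<s<1$, let $\kappa_s$ be the convolution of $\kappa$ with the uniform distribution on $[-s,s]$, and let $\ell_s=\ell-s$. Then $\gamma_s-s$ is the average of the translates $\gamma(\cdot-t)$, $|t|\le s$. So H\,1 holds, and $\gamma_s\Rightarrow\gamma$ as $s\to0$ by Proposition~\ref{prop:sub}.

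Let $\PP_s$ be given by Theorem~\ref{thm:direct}, and let $\PP$ be a weak limit point as $s\to0$. It is invariant, $\kappa_\PP=\kappa$, and $\ell_\PP\ge\ell$. It also satisfies \eqref{eq:key}. Indeed, the numerators converge uniformly, the reciprocal of the denominator is bounded and lower semicontinuous, and the right sides converge.

We claim that almost every ergodic component of $\PP$ has the data $(\kappa,\ell)$. Since $\ell_\PP\ge\ell$, the function $\ell_\omega$ is integrable. On $[-2,2]$ one has
\begin{equation}\label{eq:bounds}
0\le\gamma_\omega\le\log4-\ell_\omega,\qquad \M\gamma_\omega=\gamma+\ell-\ell_\PP\le\gamma .
\end{equation}
In \eqref{eq:key}, take $r=2$ and $f=1$ on $[-2,2]$. Let $m\to\infty$ and then $\eta\downarrow0$. Fatou's lemma, Proposition~\ref{prop:long} and \eqref{eq:Qlim} give
\[
\M\int\frac{\gamma^2}{\gamma_\omega+\delta}\,d\kappa_\omega\le\int\gamma\,d\kappa .
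\]
Use the identity $\gamma^2/y=2\gamma-y+(\gamma-y)^2/y$ with $y=\gamma_\omega+\delta$. Since $\M\kappa_\omega=\kappa$, it follows that
\[
\M\int\frac{(\gamma-\gamma_\omega-\delta)^2}{\gamma_\omega+\delta}\,d\kappa_\omega
\le\delta+\M\int\gamma_\omega\,d\kappa_\omega-\int\gamma\,d\kappa .
\]
On the other hand, \eqref{eq:energy} and \eqref{eq:bounds} give
\[
\M\int\gamma_\omega\,d\kappa_\omega=\int\M\gamma_\omega\,d\kappa-\M\,I(\kappa_\omega-\kappa)
\le\int\gamma\,d\kappa-\M\,I(\kappa_\omega-\kappa).
\]
Therefore, for every $\delta>0$,
\[
\M\,I(\kappa_\omega-\kappa)+\M\int\frac{(\gamma-\gamma_\omega-\delta)^2}{\gamma_\omega+\delta}\,d\kappa_\omega\le\delta .
\]
The first term shows that $\kappa_\omega=\kappa$ almost surely. Then $\gamma-\gamma_\omega=\ell_\omega-\ell$, and the second term gives
\[
\M\,\frac{(\ell_\omega-\ell-\delta)^2}{\log4-\ell_\omega+\delta}\le\delta .
\]
Letting $\delta\downarrow0$, we get $\ell_\omega=\ell$ almost surely. Any component with these data is a solution.
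\end{proof}

\begin{remark}
Thus a compactly supported probability measure is the density of states of an ergodic Jacobi operator with integrable $\log b_0$ exactly when $\int\log|x-y|\,d\kappa(y)$ is bounded below. This covers every measure with a H\"older continuous distribution function, such as the Cantor measure.
\end{remark}

\begin{remark}
Ergodicity cannot be replaced by almost periodicity. Let $\kappa$ and $e^\ell$ be the equilibrium measure and the capacity of one of the sets of Volberg and Yuditskii \cite{VY} for which the Direct Cauchy Theorem fails. By Kotani theory, an ergodic solution is reflectionless on this set. According to \cite{VY}, no such operator is almost periodic.
\end{remark}

\section{Inverse spectral analysis for Schr\"odinger operators}\label{sec:schr}

We consider translation invariant laws of real potentials $V\in L^2_{\rm loc}(\R)$ such that
\begin{equation}\label{eq:class}
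\E\int_0^1V^2\,dt<\infty,\qquad H:=-\frac{d^2}{dt^2}+V\ge0\ \text{ almost surely}.
\end{equation}
Any other lower bound is obtained by adding a constant. Being semibounded, $H$ is in the limit point case at both ends \cite{Ha}. Let $T_z(a,b)$ be the transfer matrix of $H\psi=z\psi$ from $a$ to $b$. Define measures $\mu_L=\mu_L(V)$ by
\[
\int f\,d\mu_L:=\frac1L\tr\big(1_{[0,L]}f(H)1_{[0,L]}\big).
\]
The density of states is $\E\,\mu_L$, which does not depend on $L$. For an ergodic law, the Lyapunov exponent is
\[
\gamma(z)=\lim_{l\to\infty}\gamma^{(l)}(z),\qquad\gamma^{(l)}(z):=\frac1l\,\E\log\|T_z(0,l)\| .
\]
We use the following standard facts \cite{CS,K85,CL}: $\gamma$ is subharmonic in $\C$, its Riesz measure is the density of states, and $\gamma(-y^2)/y\to1$ as $y\to+\infty$.

\begin{hypothesis}
The function $\gamma$ has the following properties.
\begin{enumerate}[(1)]
\item It is nonnegative and subharmonic in $\C$, and harmonic in $\C\setminus[0,\infty)$.
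\item $\gamma(-y^2)/y\to1$ as $y\to+\infty$.
\item $\int_0^\infty\gamma(x)\sqrt x\,dx<\infty$.
\end{enumerate}
We write $\kappa=\Delta\gamma/2\pi$.
\end{hypothesis}

For a function $v$ on $\R$, let $P[v]$ be its Poisson extension to both half-planes, and put
\[
u_v(k):=|\im k|+P[v](k).
\]
By the Herglotz representation and Proposition~\ref{prop:sub}\,i), conditions (1) and (2) imply
\begin{equation}\label{eq:herglotz}
\gamma(k^2)=u_v(k),\qquad\text{where } v(k)=\gamma(k^2)\text{ for }k\in\R .
\end{equation}
Condition (3) then says that $\int(1+k^2)v\,dk<\infty$. For any $C^2$ function $w$ with $w$ and $w''$ bounded, $\Delta u_w$ is the measure $2(1-\Lambda w)\,dk$ on $\R$, where
\begin{equation}\label{eq:Lambda}
\Lambda w(k):=\frac1{2\pi}\int_\R\frac{2w(k)-w(k+t)-w(k-t)}{t^2}\,dt .
\end{equation}

\begin{lemma}\label{lem:approx}
Assume H\,2. There are a sequence $h\downarrow0$ and pairs $(\kappa_h,\ell_h)$ satisfying H\,1 such that
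\begin{equation}\label{eq:approx}
\widetilde\gamma_h(z):=\frac{\gamma_h(2-h^2z)}h\Rightarrow\gamma(z),\qquad
\int_{-2}^2\gamma_h(x)\sqrt{4-x^2}\,dx\le Ch^4 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<s<1$, let $\phi_s\ge0$ be an even smooth function of integral one supported in $[-s,s]$. With $v$ from \eqref{eq:herglotz}, put $v_s:=(1-s)\,v*\phi_s$. The function $u_{v*\phi_s}$ is an average of translates of $u_v$, hence subharmonic. So $\Lambda v_s\le1-s$. Since $\int(1+k^2)v\,dk<\infty$, both $v_s$ and $v_s''$ are $O(k^{-2})$ at infinity. By \eqref{eq:Lambda}, so is $\Lambda v_s$. Consequently the even periodic function
\[
w(k):=h^4+\sum_{j\in\mathbb Z}v_s(k+2\pi j/h)
\]
has $\Lambda w$ bounded, and $\Lambda w\le1-s+C_sh^2\le1$ for small $h$.

Define $\gamma_h$ by
\[
\gamma_h(2\cos hk):=h\,u_w(k).
\]
This function is positive, continuous, and harmonic off $[-2,2]$. At infinity it equals $\log|z|-\ell_h+o(1)$ for some $\ell_h\in\R$. Its Riesz measure $\kappa_h$ is the image of $\frac h\pi(1-\Lambda w)\,dk$ on $[0,\pi/h]$. The density of $\kappa_h$ is at most a multiple of $(4-x^2)^{-1/2}\in L^{3/2}$, so H\,1 holds. Moreover,
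\[
\int_{-2}^2\gamma_h\sqrt{4-x^2}\,dx\le4h^4\int_0^{\pi/h}k^2w\,dk
\le4h^4\Big(\pi^3h+\int_\R k^2v_s\,dk\Big),
\]
and the last integral is bounded uniformly in $s$.

For fixed $s$ and $h\to0$, the function $\widetilde\gamma_h(z)$ tends to $u_{v_s}(\sqrt z)$ locally uniformly in $\C$. As $s\to0$, one has $u_{v_s}\to u_v$ in $H^1_{\rm loc}(\C)$. By conformal invariance of the Dirichlet integral, $u_{v_s}(\sqrt z)\to\gamma(z)$ in $H^1_{\rm loc}(\C)$ as well. Both limits hold in the sense of $\Rightarrow$, by Proposition~\ref{prop:sub}\,iii). It remains to pass to a diagonal sequence.
\end{proof}

Define $\mathcal D_L(V,x)$ by \eqref{eq:D}, with the $L^2$ norms on $[0,L]$, $[-1,0]$ and $[L,L+1]$, and with $\psi$ running over the nonzero real solutions of $\psi''=(V-x)\psi$.

\begin{proposition}\label{prop:continuum}
Assume H\,2. There is a translation invariant law satisfying \eqref{eq:class}, with density of states $\kappa$, such that for all $L\ge1$ and all $f,\eta,\delta$ as in \eqref{eq:Q},
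\begin{equation}\label{eq:keyc}
\E\int\frac{f\,g_\eta^2}{\mathcal D_L/L+\delta}\,d\mu_L\le Q_\gamma(f,\eta,\delta).
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:direct} to the pairs of Lemma~\ref{lem:approx}, with $h\le1/2$. Call the resulting stationary operators $J_h$, and put $H_h:=h^{-2}(2-J_h)\ge0$.

\emph{a) Compactness.} One has $\int y^2d\kappa_h=\E(q_0^2+2b_0^2)$ and $\E\log b_0\ge\ell_h$. Also,
\[
\frac1{2\pi}\int_{-2}^2\log|x-y|\sqrt{4-x^2}\,dx=\frac{y^2}4-\frac12,\qquad|y|\le2 .
\]
This leads to a stationary version of the sum rule of \cite{KS}:
\[
\frac2\pi\int_{-2}^2\gamma_h\sqrt{4-x^2}\,dx\ge\E\big[q_0^2+2(b_0^2-1-2\log b_0)\big]\ge\E\big[q_0^2+2(1-b_0)^2\big].
\]
Put
\[
V_n:=\frac{2-q_n-b_n-b_{n-1}}{h^2},\qquad
W_n:=\frac{|q_n|+|1-b_n|+|1-b_{n-1}|}{h^2}\ge|V_n| .
\]
By \eqref{eq:approx}, $\E W_n^2\le C$. Let $V^h$ and $W^h$ be the step functions equal to $V_n$ and $W_n$ on $((n-1)h,nh]$. The joint laws of the primitive $t\mapsto\int_0^tV^h$ and of the numbers $\int_{-j}^j(W^h)^2$, $j\in\mathbb N$, are tight in $C(\R)\times\R^{\mathbb N}$.

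Pass to a subsequence. By Skorokhod's representation theorem, we may realize the $J_h$ on one probability space so that these quantities converge almost surely. Then, almost surely, $W^h$ is bounded in $L^2_{\rm loc}$ and $V^h$ converges weakly in $L^2_{\rm loc}$ to some $V$. The law of $V^h$ is invariant under $h\mathbb Z$, so the law of $V$ is translation invariant. By Fatou's lemma, $\E\int_0^1V^2<\infty$.

\emph{b) Convergence of solutions.} Fix a realization. For bounded $nh$ one has $|1-b_n|\le h^2W_n=O(h^{3/2})$. For a finitely supported real sequence $\varphi$,
\begin{equation}\label{eq:form}
h\langle\varphi,H_h\varphi\rangle=h\sum_n\Big[b_n\Big(\frac{\varphi_{n+1}-\varphi_n}h\Big)^2+V_n\varphi_n^2\Big].
\end{equation}
Sampling a test function and letting $h\to0$, we get $H\ge0$.

The equation $H_h\psi=z\psi$ is equivalent to
\[
\psi_{n+1}-\psi_n=h\chi_n/b_n,\qquad\chi_n-\chi_{n-1}=h(V_n-z)\psi_n .
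\]
Suppose that $z$ and $(\psi_0,\chi_0)$ converge as $h\to0$. By the discrete Gronwall inequality, the piecewise linear interpolations of $\psi$ and $\chi$ in the variable $t=nh$ are locally bounded. By the Cauchy--Schwarz inequality they are equicontinuous. Every limit point solves $\psi'=\chi$, $\chi'=(V-z)\psi$ with the limiting initial values, so they converge locally uniformly to this solution. Hence, with $m=\lfloor L/h\rfloor$ and $r=\lfloor1/h\rfloor$,
\begin{equation}\label{eq:Dconv}
D_{m,r}(J_h,2-h^2x)\to\mathcal D_L(V,x)\quad\text{locally uniformly in }x\in\R .
\end{equation}

Let $\im z>0$. Normalize the solutions $\psi^\pm$ that are square summable at $\pm\infty$ by $|\psi_0^\pm|^2+|\chi_0^\pm|^2=1$. Green's identity bounds $h\sum_{n\ge1}|\psi_n^+|^2$ and $h\sum_{n\le0}|\psi_n^-|^2$ by $1/\im z$. So the limit points of $\psi^\pm$ are nonzero Weyl solutions of $H$, and their Wronskian does not vanish. It follows that
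\[
\frac1h\langle\delta_n,(H_h-z)^{-1}\delta_n\rangle=\frac{\psi_n^-\psi_n^+}{\chi_0^-\psi_0^+-\psi_0^-\chi_0^+}
\]
converges to the diagonal Green function of $H$, locally uniformly in $t=nh$. Define $\widetilde\nu_h$ by
\[
\int f\,d\widetilde\nu_h:=\frac1{mh}\sum_{n=1}^m\langle\delta_n,f(H_h)\delta_n\rangle .
\]
We have shown that its Stieltjes transform converges to that of $\mu_L$. Thus $\widetilde\nu_h\to\mu_L$ vaguely.

\emph{c) The density of states.} We claim that
\begin{equation}\label{eq:trace}
\sum_{n=1}^m\langle\delta_n,(H_h+1)^{-1}\delta_n\rangle\le C\Big(L+\int_0^LW^h\,dt\Big).
\end{equation}
Going from left to right, divide $\{1,\dots,m\}$ into maximal blocks $A$ that are single sites or satisfy $h\sum_{n\in A}(1+W_n)\le1/4$. For two consecutive blocks together this sum exceeds $1/4$. So there are at most $1+8(L+\int_0^LW^h)$ blocks.

Let $H_A$ be the compression of $H_h$ to $A$. By the Schur complement formula, the compression of $(H_h+1)^{-1}$ differs from $(H_A+1)^{-1}$ by an operator of rank at most two. Both lie between $0$ and $1$. So $A$ contributes at most $2+\tr(H_A+1)^{-1}$ to \eqref{eq:trace}. For a single site this is at most $3$.

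For a block of the other kind, $b_n\ge3/4$ on all bonds that meet $A$. Let $\varphi$ be supported in $A$, and put $\mathcal E=h^{-1}\sum(\varphi_{n+1}-\varphi_n)^2$. Then $\max\varphi_n^2\le\mathcal E/4$, so \eqref{eq:form} is at least $\mathcal E/2$. Thus $H_A$ is at least half the Dirichlet difference Laplacian on $A$, whose inverse has trace $h^2|A|(|A|+2)/6\le1$. This proves \eqref{eq:trace}.

By \eqref{eq:trace}, for continuous compactly supported $f$ the random variables $\int f\,d\widetilde\nu_h$ have bounded second moments. Their means therefore converge to $\E\int f\,d\mu_L$. But $\E\,\widetilde\nu_h$ is the Riesz measure of $\widetilde\gamma_h$, which tends to $\kappa$. Hence $\E\,\mu_L=\kappa$.

\emph{d) The estimate.} Write \eqref{eq:key} for $J_h$, with $h^2\eta$ and $h\delta$ in place of $\eta$ and $\delta$. Change the variable to $2-h^2x$ and divide by $h^2$. The result is
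\[
\E\int\frac{f(x)\,\widetilde\gamma_h(x+i\eta)^2}{D_{m,r}(J_h,2-h^2x)/(mh)+\delta}\,d\widetilde\nu_h(x)\le Q_{\widetilde\gamma_h}(f,\eta,\delta).
\]
Now \eqref{eq:keyc} follows from \eqref{eq:approx}, part b) and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:longc}
Consider an ergodic law satisfying \eqref{eq:class}, with Lyapunov exponent $\gamma$ and density of states $\kappa$. For continuous compactly supported $F\ge0$ and $\delta>0$, almost surely
\[
\liminf_{L\to\infty}\int\frac F{\mathcal D_L/L+\delta}\,d\mu_L\ge\int\frac F{\gamma+\delta}\,d\kappa .
\]
\end{lemma}

\begin{proof}
All error terms below are uniform for $x$ in the support of $F$. By Birkhoff's theorem, $\mu_L\to\kappa$ vaguely and $\max_{-1\le t\le L}\int_t^{t+l}|V|=o(L)$ for each $l$.

On a unit interval, put $A=\int|V-x|$. A real solution satisfies there
\[
\|\psi'\|_\infty\le C\|\psi\|_2+A\|\psi\|_\infty,\qquad
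\|\psi\|_\infty^2\le\|\psi\|_2^2+2\|\psi\|_2\|\psi'\|_\infty .
\]
Hence $\|\psi\|_\infty+\|\psi'\|_\infty\le C(1+A)^2\|\psi\|_2$. Apply this on $[-1,0]$ and $[L,L+1]$, and cut $[0,L]$ at a point $c$ where $|\psi|$ is largest. Since $\|T_x^{-1}\|=\|T_x\|\ge1$, we get
\[
\mathcal D_L(V,x)\le\max_{0\le c\le L}\big(\log\|T_x(0,c)\|+\log\|T_x(c,L)\|\big)+o(L).
\]
Divide $[0,c]$ and $[c,L]$ by a grid of step $l$ and average over the position of the grid. The incomplete pieces contribute $o(L)$ by Gronwall's inequality. Thus
\[
\frac{\mathcal D_L(V,x)}L\le\frac1{lL}\int_0^L\log\|T_x(t,t+l)\|\,dt+o(1)=\gamma^{(l)}(x)+o(1).
\]
The last step is the ergodic theorem in the Banach space of continuous functions on the support of $F$. So the lower limit is at least $\int F(\gamma^{(l)}+\delta)^{-1}d\kappa$. Let $l\to\infty$.
\end{proof}

\begin{theorem}\label{thm:schr}
A function $\gamma$ on $\C$ is the Lyapunov exponent of an ergodic Schr\"odinger operator satisfying \eqref{eq:class} if and only if H\,2 holds. The density of states of this operator is $\Delta\gamma/2\pi$.
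\end{theorem}

\begin{proof}
We first prove necessity. Conditions (1) and (2) were recalled above. Let $1/a_L(k)$ be the transmission coefficient of the potential $1_{[0,L]}V$. Then $|a_L|\ge1$, and the Zakharov--Faddeev trace formula (see \cite{DK}) gives
\[
\int_\R k^2\log|a_L(k)|\,dk\le\frac\pi8\int_0^LV^2\,dt .
\]
For fixed real $k\ne0$, the number $|a_L(k)|$ is comparable to $\|T_{k^2}(0,L)\|$. Taking expectations, dividing by $L$ and applying Fatou's lemma, one obtains (3).

To prove sufficiency, take the law of Proposition~\ref{prop:continuum}. Almost all of its ergodic components satisfy \eqref{eq:class}. Let $\gamma_\omega$ and $\kappa_\omega$ be their Lyapunov exponents and densities of states, so that $\M\kappa_\omega=\kappa$. Let $L\to\infty$ and then $\eta\downarrow0$ in \eqref{eq:keyc}. By Lemma~\ref{lem:longc}, Fatou's lemma and \eqref{eq:Qlim},
\[
\M\int\frac{f\gamma^2}{\gamma_\omega+\delta}\,d\kappa_\omega\le\int f\gamma\,d\kappa .
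\]
Since $\gamma^2/(\gamma_\omega+\delta)\ge2\gamma-\gamma_\omega-\delta$, and $f\ge0$ and $\delta>0$ are arbitrary, we obtain the inequality of measures
\begin{equation}\label{eq:measures}
\M(\gamma_\omega\kappa_\omega)\ge\gamma\kappa .
\end{equation}

Let $c_\omega$ be the mean of $\int_0^1|V|$ in the component $\omega$. By \eqref{eq:class}, $\M c_\omega^2<\infty$. One has
\begin{equation}\label{eq:asym}
0\le\gamma_\omega(k^2)-|\im k|\le c_\omega/|k| .
\end{equation}
The lower bound follows from \eqref{eq:herglotz}. The upper one is Gronwall's inequality for the pair $\psi'\pm ik\psi$. By the maximum principle, $\gamma_\omega\le1+c_\omega$ in the unit disc, so $\M\gamma_\omega^2$ is locally bounded.

The function $\M\gamma_\omega-\gamma$ has zero Laplacian and is bounded above by $C(1+|z|^{1/2})$. It is therefore constant. By \eqref{eq:asym} and \eqref{eq:herglotz} it tends to zero along the negative axis. Hence $\M\gamma_\omega=\gamma$.

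Consider the variance $\Phi:=\M\gamma_\omega^2-\gamma^2\ge0$. By Proposition~\ref{prop:sub}\,ii),
\[
\Delta\Phi=2\big(\M|\nabla\gamma_\omega|^2-|\nabla\gamma|^2\big)+4\pi\big(\M(\gamma_\omega\kappa_\omega)-\gamma\kappa\big)
\]
in the sense of distributions. The first term is nonnegative by Jensen's inequality, and the second one by \eqref{eq:measures}. On the other hand, \eqref{eq:asym} gives $\Phi(z)\le\M c_\omega^2/|z|$. The mollifications of $\Phi$ are thus nonnegative, subharmonic, and tend to zero at infinity. So $\Phi=0$ almost everywhere. Subharmonic functions that agree almost everywhere coincide. Therefore $\gamma_\omega=\gamma$ for almost every component.
\end{proof}

\begin{remark}
Mobility edges can be placed at will. Let $Z\subset[0,\infty)$ be closed. Choose an even Schwartz function $v\ge0$ that vanishes exactly where $k^2\in Z$, and multiply it by a small constant so that $\Lambda v\le1/2$. Then $\gamma(k^2)=u_v(k)$ satisfies H\,2. The resulting ergodic operator has spectrum $[0,\infty)$, and its density of states is smooth and positive on $(0,\infty)$. Its Lyapunov exponent vanishes exactly on $Z$.
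\end{remark}

\medskip
\noindent\textbf{Open problems.} Our construction needs both diagonals of the Jacobi matrix, and it does not characterize the data of discrete Schr\"odinger operators, where $b_n\equiv1$. We have not treated Schr\"odinger operators that are unbounded below. Which data admit a uniquely ergodic solution? Which admit one with $\inf b_n>0$, or with a bounded potential?

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

The following facts are classical. We include the short proof because our functions need not be continuous.

\begin{proposition}\label{prop:sub}
Let $u\ge0$ be subharmonic in $\C$, with $\Delta u$ carried by $\R$.
\begin{enumerate}[i)]
\item The function $u$ is locally bounded, and $u(x+i\eta)\to u(x)$ as $\eta\to0$ for every $x\in\R$.
\item One has $u\in H^1_{\rm loc}(\C)$ and $\Delta(u^2)=2|\nabla u|^2+2u\,\Delta u$.
\item If functions $u_j$ of the same kind converge to $u$ in $H^1_{\rm loc}(\C)$, then $u_j\Rightarrow u$. The same holds if they are continuous and converge locally uniformly.
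\end{enumerate}
\end{proposition}

\begin{proof}
Local boundedness follows from upper semicontinuity. Near $x$, the function $u$ is the sum of a harmonic function and the logarithmic potential of a measure on $\R$. So i) follows by monotone convergence.

The radial mollifications $u_\epsilon$ are subharmonic and decrease to $u$ everywhere. Since $\Delta(u_\epsilon^2)\ge2|\nabla u_\epsilon|^2$, their gradients are bounded in $L^2_{\rm loc}$. Hence $u\in H^1_{\rm loc}$ and $u_\epsilon\to u$ in this space. For a test function $\varphi$, let $\epsilon\to0$ in
\[
\int\varphi u_\epsilon\,d(\Delta u)=-\int\nabla(\varphi u_\epsilon)\cdot\nabla u .
\]
This gives the identity in ii).

If $u_j\to u$ in $H^1_{\rm loc}$, then ii) shows that $u_j\Delta u_j\to u\,\Delta u$ as distributions. As these measures are positive, they converge vaguely. The last assertion follows from the vague convergence of $\Delta u_j$.
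\end{proof}

\end{document}
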